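\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\tr}[2]{{}^{#1}#2}

\begin{document}
\title[A short proof of $L^p$ symmetric imprimitivity]{A Short Proof of the \texorpdfstring{$L^p$}{Lp} Symmetric Imprimitivity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\leq p<\infty$. We give a short proof of Chung's $L^p$ version of Raeburn's symmetric imprimitivity theorem, for full and for reduced crossed products. Using Borel transversals for the actions of the two groups $G$ and $H$, we embed both crossed products isometrically in one crossed product by $G\times H$. The equivalence bimodules are subspaces of the same algebra, and a single algebraic identity shows that they are full and nondegenerate. No groupoids or bundles are used.
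\end{abstract}

\maketitle

\section{Introduction}

Suppose that two groups $G$ and $H$ have commuting free and proper actions on a space $Z$ and commuting actions on a $C^*$-algebra $A$. Each group then acts on the algebra induced from the other, and Raeburn's symmetric imprimitivity theorem \cite{Raeburn} says that the two crossed products are Morita equivalent. Chung \cite{Chung} recently proved the corresponding statement for countable groups and the full and reduced $L^p$-operator crossed products of Phillips \cite{Phillips}. This paper gives a simpler proof of Chung's theorem.

For unconditional completions, an equivalence theorem with Banach algebra coefficients is due to Paravicini \cite{ParaviciniInduction}, but the $L^p$ norms are not unconditional in general. Chung, Delf\'in and Wang \cite{CDW} treated the $L^p$-operator algebras of equivalent \'etale groupoids, which covers $A=\mathbb C$. For $1<p<\infty$, Chung and Zhang \cite{ChungZhang} have since strengthened that scalar result to an equivalence of $p$-operator bimodules. The only proof with coefficients known to us is the one in \cite{Chung}. It dilates each covariant representation to a representation of a bundle over the linking groupoid, one bisection at a time. It then shows by a fiberwise reindexing that the dilation preserves regularity, and it obtains fullness from a specially constructed approximate identity.

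We work instead in a crossed product $D\rtimes(G\times H)$, where $D$ consists of piecewise continuous $A$-valued functions on $Z$. If $e$ is the indicator function of a suitable Borel transversal for $H$, then
\[
 d\delta_g\longmapsto\sum_{h\in H}e\,d\,\delta_{(g,h)}\,e
\]
embeds the crossed product by $G$ in the corner determined by $e$. The analytic part of the proof consists of checking that this map is isometric, and it involves only one quotient of $Z$ at a time. The two embeddings meet in Lemma~\ref{lem:products}, which is a computation with finite sums. Since all module actions and pairings are products in one Banach algebra, there is no linking algebra to construct, represent, or norm.

Several of the ingredients have earlier sources. For $C^*$-algebras, the route to symmetric imprimitivity through the product group goes back to Curto, Muhly and Williams \cite{CMW} and Combes \cite{Combes}; see \cite{aHRW,BussEchterhoff} for versions with coefficients. Using a Borel transversal to write the crossed product of a free and proper action in matrix form is also classical; compare \cite{Green}. Borel extensions of $L^p$-representations were developed in the scalar case by Bardadyn, Kwa\'sniewski and McKee \cite{BKM}. From \cite{Chung} we keep the Borel bands of the central scalar action, norm estimates by disjointness of bands, the evaluation argument in Lemma~\ref{lem:induced}, and the use of Cohen factorization on slices. The matrix in the second half of Proposition~\ref{prop:full} is what remains of the dilations of \cite{CDW,Chung}.

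Here is the statement. The induced algebras and the actions $\sigma$ and $\tau$ are recalled at the start of Section~\ref{sec:induced}.

\begin{mainthm}[Chung]
Fix $p\in[1,\infty)$ and a second-countable locally compact Hausdorff space $Z$, with a left action of a countable discrete group $G$ and a right action of a countable discrete group $H$. Assume that these actions commute and that each is free and proper. Let $A$ be a Banach algebra that has a contractive two-sided approximate identity and a nondegenerate isometric representation on a $\sigma$-finite $L^p$-space, and let $\alpha$ and $\beta$ be commuting isometric actions of $G$ and $H$ on $A$. Then there are Morita equivalences
\begin{align*}
 F^p\bigl(G,\Ind_H^Z(A,\beta),\sigma\bigr)
 &\sim_M F^p\bigl(H,\Ind_G^Z(A,\alpha),\tau\bigr),\\
 F^p_{\red}\bigl(G,\Ind_H^Z(A,\beta),\sigma\bigr)
 &\sim_M F^p_{\red}\bigl(H,\Ind_G^Z(A,\alpha),\tau\bigr).
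\end{align*}
\end{mainthm}

Besides textbook results, such as the spectral theorem and Cohen's factorization theorem, the proof quotes one fact about $L^p$-spaces. It is a standard consequence of the Banach--Lamperti theorem and is stated in the proof of Lemma~\ref{lem:spectral}.

\subsection{Conventions and preliminaries}
Scalars are complex. An \emph{$L^p$-space} is a Banach space isometrically isomorphic to $L^p(\mu)$ for a $\sigma$-finite measure $\mu$. This class is closed under countable $\ell^p$-sums. For $p=2$ it contains every Hilbert space, since $L^2(\{0,1\}^I)$ has dimension $|I|$ for infinite $I$. A \emph{representation} of a normed algebra always means a nondegenerate contractive homomorphism into the bounded operators $\cB(E)$ on an $L^p$-space $E$. Approximate identities are always contractive and two-sided. The product of two linear spaces is the linear span of the products of their elements.

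Banach algebras $\cC_{11}$ and $\cC_{22}$ are \emph{Morita equivalent} if there are Banach spaces $\cC_{12},\cC_{21}$ and associative contractive bilinear products $\cC_{ij}\times\cC_{jl}\to\cC_{il}$, including the two given multiplications, such that
\begin{equation}\label{eq:morita}
 \overline{\cC_{ij}\cC_{jl}}=\cC_{il}\qquad(i,j,l\in\{1,2\}).
\end{equation}
This is the definition of \cite{ParaviciniMorita,CDW,Chung} in condensed form. Associativity comprises the bimodule, pairing and compatibility identities. Condition \eqref{eq:morita} says that both pairings are full and that both algebras and all four module actions are nondegenerate.

Let a countable group $\Gamma$ act on a normed algebra $B$ by isometric automorphisms $b\mapsto\tr gb$. We write $B\rtimes\Gamma$ for the \emph{algebraic} crossed product. It consists of finite sums $\sum b_g\delta_g$, multiplied according to $\delta_gb=\tr gb\,\delta_g$. A \emph{covariant representation} $(\pi,U)$ consists of a representation $\pi$ of $B$ on $E$ and an action $U$ of $\Gamma$ on $E$ by linear isometries, with $U_g\pi(b)=\pi(\tr gb)U_g$. Its integrated form is $(\pi\rtimes U)(b\delta_g)=\pi(b)U_g$. Each representation $\pi$ of $B$ also gives a regular representation on $\ell^p(\Gamma,E)$, namely
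\[
 \bigl(\Reg_\pi(b\delta_g)\xi\bigr)(l)=\pi(\tr{l^{-1}}b)\,\xi(g^{-1}l).
\]
The submultiplicative seminorms
\[
 \|r\|_{\full}=\sup_{(\pi,U)}\|(\pi\rtimes U)(r)\|,
 \qquad
 \|r\|_{\red}=\sup_\pi\|\Reg_\pi(r)\|
\]
are dominated by $\|\sum b_g\delta_g\|_1=\sum\|b_g\|$, and they are norms if $B$ has an isometric representation. The Hausdorff completions are $F^p(\Gamma,B)$ and $F^p_{\red}(\Gamma,B)$. They do not change if $B$ is replaced by a dense invariant subalgebra.

Suppose that $B$ has an approximate identity $(u_\lambda)$, and let $\pi$ be a representation of $B$. If $m$ is a bounded left multiplier of $B$, the bounded net $\pi(mu_\lambda)$ converges on each vector $\pi(b)\xi$, hence strongly. Its limit $\pi(m)$ is characterized by $\pi(m)\pi(b)=\pi(mb)$. This is the usual extension of $\pi$ to a unital contractive homomorphism on multipliers \cite[Theorem~4.1]{GardellaThiel}. It has the following well-known consequence.

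\begin{lem}\label{lem:disintegration}
Suppose that $B$ has an approximate identity. Let $E$ be an $L^p$-space and $\Phi:B\rtimes\Gamma\to\cB(E)$ a homomorphism such that $\Phi(B)E$ is dense and $\|\Phi(b\delta_g)\|\leq\|b\|$ for all $b$ and $g$. Then $\|\Phi(r)\|\leq\|r\|_{\full}$ for all $r$.
\end{lem}

\begin{proof}
The map $\Phi$ is a representation of $(B\rtimes\Gamma,\|\cdot\|_1)$. This algebra inherits the approximate identity of $B$ and has the $\delta_g$ as isometric multipliers. The operators $U_g=\Phi(\delta_g)$ thus form a group of contractions, hence of isometries. As the extension to multipliers is multiplicative, $(\Phi|_B,U)$ is covariant with integrated form $\Phi$.
\end{proof}

\section{The induced algebras and their corner embeddings}\label{sec:induced}

The data of Theorem~A are fixed from now on. Put $K=G\times H$, and regard $G$ and $H$ as subgroups of $K$. An element $k=(g,h)$ acts on $Z$ and on functions $f:Z\to A$ by
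\[
 kz=gzh^{-1},\qquad \tr kf(z)=\alpha_g\beta_h\bigl(f(k^{-1}z)\bigr).
\]
It acts on scalar functions by translation. All function algebras carry the supremum norm.

Let $N$ be a normal subgroup of $K$ that acts freely and properly on $Z$, for instance $G$, $H$, or the trivial subgroup. The orbit space $T=N\backslash Z$ is second countable, locally compact and Hausdorff, and the quotient map $q:Z\to T$ is open. We identify scalar functions on $T$ with $N$-invariant scalar functions on $Z$. The \emph{induced algebra} $\Ind_N^ZA$ consists of the continuous $N$-invariant functions $d:Z\to A$ with $\|d(\cdot)\|\in C_0(T)$, and $K/N$ acts on it. For $N=H$ and $N=G$, respectively, the invariance condition and the action read
\begin{align*}
 d(zh)&=\beta_{h^{-1}}(d(z)), & \sigma_g(d)(z)&=\alpha_g(d(g^{-1}z)),\\
 d(gz)&=\alpha_g(d(z)), & \tau_h(d)(z)&=\beta_h(d(zh)).
\end{align*}
These are the two systems in Theorem~A. We may replace $\Ind_N^ZA$ by the dense invariant subalgebra $B_N$ of functions that vanish off $NC$ for some compact $C\subseteq Z$.

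A \emph{slice} is a relatively compact open set $O\subseteq Z$ with $nO\cap O=\varnothing$ for all $n\in N\setminus\{1\}$. Slices cover $Z$. Indeed, a relatively compact neighborhood of a point meets only finitely many of its $N$-translates, and freeness allows us to shrink it until it meets no nontrivial one. For a function $f$ with relatively compact support, put
\[
 \Sigma f=\sum_{n\in N}\tr nf.
\]
The sum is locally finite by properness. If $f$ vanishes off a slice $O$, then $f=1_O\,\Sigma f$.

\begin{lem}\label{lem:induced}
We have $\Sigma(C_c(Z,A))=B_N$. The algebra $B_N$ has an approximate identity and an isometric representation.
\end{lem}

\begin{proof}
Clearly $\Sigma(C_c(Z,A))\subseteq B_N$. Given a compact set $C$, choose $0\leq\psi\in C_c(Z)$ equal to $1$ on $C$, and put $\varphi=\psi/\max(1,\Sigma\psi)$. Then $\Sigma\varphi\leq1$, with equality on $NC$. If $d\in B_N$ vanishes off $NC$, it follows that $d=\Sigma(\varphi d)$.

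For $a$ in the unit ball of $A$, the element $u=\Sigma(\varphi a)$ has norm at most $1$. For $d$ as above,
\[
 \|ud-d\|=\|\Sigma(\varphi\,(ad-d))\|\leq\sup_{z\in\supp\varphi}\|a\,d(z)-d(z)\|,
\]
and similarly for $du-d$. Since $d(\supp\varphi)$ is compact, these bounds tend to zero as $a$ runs through an approximate identity of $A$. One set $C$ serves for any finite set of elements $d$, so $B_N$ has an approximate identity.

Let $\rho_A$ be an isometric representation of $A$ and $(z_j)$ a dense sequence in $Z$. Applying $\Sigma$ to functions supported in a slice shows that each evaluation $B_N\to A$ is onto. Hence $d\mapsto\bigoplus_j\rho_A(d(z_j))$ is nondegenerate, and it is isometric.
\end{proof}

A \emph{transversal} is a subset of $Z$ that meets each $N$-orbit exactly once.

\begin{lem}\label{lem:transversal}
There is a Borel transversal $\Omega$ such that $\Omega\cap NC$ is relatively compact for every compact $C\subseteq Z$. For each coset $c\in K/N$, the sets $k\Omega$ with $k\in c$ are transversals that partition $Z$, and a compact set meets only finitely many of them.
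\end{lem}

\begin{proof}
Cover $Z$ by slices $O_1,O_2,\dots$ and put $\Omega=\bigcup_j\bigl(O_j\setminus\bigcup_{i<j}NO_i\bigr)$. From each orbit, $\Omega$ selects the point in the first slice that the orbit meets. So if $C$ lies in $O_1\cup\dots\cup O_j$, then $\Omega\cap NC$ does too. If $n\Omega$ meets $C$ for some $n\in N$, then so does $n(\Omega\cap NC)$, and properness leaves only finitely many such $n$. This proves the second assertion for $c=N$. It follows for the other cosets by translation, because $K$ permutes the $N$-orbits.
\end{proof}

Fix such an $\Omega$ and put $e=1_\Omega$. In order to multiply by $e$, we pass to the $K$-invariant normed algebras
\begin{align*}
 D&=\spn\{1_Sf: S\subseteq Z\text{ Borel},\ f\in C_c(Z,A)\},\\
 D_N&=\spn\{1_Sd: S\subseteq T\text{ Borel},\ d\in B_N\}.
\end{align*}
Note that $D$ does not depend on $N$. Borel indicator functions and elements of $B_N$ are multipliers of $D$, and $eD_N\subseteq D$ by Lemma~\ref{lem:transversal}. By a partition of unity, $D$ is spanned by functions $1_Sd$ with $d\in B_N$ and $S$ a Borel subset of a slice. For these, $q(S)$ is Borel and $\Sigma(1_Sd)=1_{q(S)}d$, so $\Sigma D\subseteq D_N$. The same spanning set shows that an approximate identity $(u_\lambda)$ of $B_N$ satisfies
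\begin{equation}\label{eq:ai}
 u_\lambda f\to f,\qquad fu_\lambda\to f\qquad(f\in D).
\end{equation}
Taking $N$ trivial, we see that $D$ has an approximate identity in $C_c(Z,A)$.

Put
\[
 R=D\rtimes K.
\]
We compute with $R$ inside the algebraic crossed product of $K$ with the algebra of all functions from $Z$ to the unitization of $A$, where we abbreviate $\delta_k$ to $k$. By Lemma~\ref{lem:transversal},
\begin{equation}\label{eq:partition}
 \sum_{k\in c}\tr ke=1\quad(c\in K/N),
 \qquad
 e\,n\,e=0\quad(n\in N\setminus\{1\}),
\end{equation}
and the sum becomes finite when multiplied by an element of $R$. Likewise, for $r\in R$ the products $e\,n\,r$ and $r\,n\,e$ vanish for all but finitely many $n\in N$. For this reason every sum of elements of $R$ below is finite.

Define linear maps
\begin{align*}
 \iota&:D_N\rtimes K/N\longrightarrow eRe, & \iota(d\delta_c)&=\sum_{k\in c}e\,d\,k\,e,\\
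 \epsilon&:R\longrightarrow D_N\rtimes K/N, & \epsilon(fk)&=(\Sigma f)\,\delta_{kN}.
\end{align*}

\begin{lem}[Corner embedding]\label{lem:corner}
The map $\iota$ is an algebra isomorphism with inverse $\epsilon|_{eRe}$, and
\begin{equation}\label{eq:average}
 \iota(\epsilon(r))=\sum_{s,t\in N}e\,s\,r\,t\,e\qquad(r\in R).
\end{equation}
\end{lem}

\begin{proof}
Substituting $m=kl$ and using \eqref{eq:partition}, we get
\[
 \iota(d\delta_c)\,\iota(d'\delta_{c'})
 =\sum_{k\in c,\ l\in c'}e\,d\,k\,e\,d'\,l\,e
 =\sum_{m\in cc'}\sum_{k\in c}e\,d\;\tr ke\;\tr c{d'}\,m\,e
 =\iota\bigl(d\;\tr c{d'}\,\delta_{cc'}\bigr).
\]
Next,
\[
 \epsilon(\iota(d\delta_c))=\sum_{k\in c}\Sigma(e\,d\;\tr ke)\,\delta_c=\Sigma(ed)\,\delta_c=d\delta_c.
\]
For $r=fk$, the terms of \eqref{eq:average} are $e\;\tr sf\,(skt)\,e$. When $s$ is fixed, $skt$ runs through $kN$, which proves \eqref{eq:average}. If $r\in eRe$, only the term with $s=t=1$ survives, so $\iota(\epsilon(r))=r$.
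\end{proof}

\section{Borel bands}

Call a family of idempotents $P_i\in\cB(E)$ \emph{disjoint} if $P_iP_j=0$ for $i\neq j$ and if
\[
 \Bigl\|\sum_iP_i\xi\Bigr\|^p=\sum_i\|P_i\xi\|^p\leq\|\xi\|^p\qquad(\xi\in E)
\]
whenever $i$ runs over a finite set of indices. If $(P_i)$ and $(Q_i)$ are two finite disjoint families and $W_i\in\cB(E)$, then
\begin{equation}\label{eq:disjoint}
 \Bigl\|\sum_iP_iW_iQ_i\Bigr\|\leq\max_i\|W_i\|,
\end{equation}
because $\|\sum_iP_iW_iQ_i\xi\|^p=\sum_i\|P_iW_iQ_i\xi\|^p\leq\max_i\|W_i\|^p\sum_i\|Q_i\xi\|^p$.

\begin{lem}\label{lem:spectral}
Let $X$ be a second-countable locally compact Hausdorff space and $\rho$ a representation of $C_0(X)$ on $E$. Then $\rho(\varphi)=\int\varphi\,dP$ for a strongly countably additive spectral measure $P$ on the Borel subsets of $X$, with $P(X)=1$. Disjoint sets give disjoint idempotents, and each range $P(S)E$ is an $L^p$-space.
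\end{lem}

\begin{proof}
Recall that contractive homomorphisms between $C^*$-algebras preserve adjoints. For $p=2$ the lemma is therefore the spectral theorem.

For $p\neq2$, a nondegenerate contractive representation of $C_0(X)$ on a $\sigma$-finite $L^p(\mu)$ acts by multiplication operators \cite[Theorem~2.13]{BKM}. So $\rho$ is a $*$-homomorphism into $L^\infty(\mu)$. This is a von Neumann algebra on $L^2(\mu)$, and the spectral theorem provides $P$ with values in it. Each $P(S)$ is thus an indicator function. Its action on $L^p(\mu)$ has the stated properties: countable additivity follows from dominated convergence, and $P(X)=1$ from nondegeneracy.
\end{proof}

In particular, if $\pi$ is a representation of $D$, then disjoint Borel sets $S\subseteq Z$ give disjoint idempotents $\pi(1_S)$ whose ranges are $L^p$-spaces. To see this, apply the lemma, with $X$ finite, to the multipliers spanned by the indicator functions of a finite Borel partition of $Z$.

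\begin{lem}[Borel extension]\label{lem:extension}
Let $\pi$ be a representation of $B_N$. There are a spectral measure $P$ on $T$, as in Lemma~\ref{lem:spectral}, and an extension of $\pi$ to a representation of $D_N$ such that
\[
 \pi(1_Sd)=P(S)\pi(d)=\pi(d)P(S)\qquad(S\subseteq T\text{ Borel},\ d\in D_N).
\]
If $(\pi,U)$ is covariant for $K/N$, it remains so after this extension.
\end{lem}

\begin{proof}
The algebra $C_0(T)$ acts on $B_N$ by multipliers, with $C_0(T)B_N=B_N$. So $\pi$ yields a representation $\rho$ of $C_0(T)$, which commutes with $\pi(B_N)$. In the covariant case it also satisfies $U_c\rho(\varphi)U_c^{-1}=\rho(\tr c\varphi)$. Let $P$ be its spectral measure. A complex Borel measure on $T$ is determined by its integrals against $C_0(T)$. Applying this to matrix coefficients gives
\begin{equation}\label{eq:commute}
 P(S)\pi(d)=\pi(d)P(S)\quad(d\in B_N),
 \qquad
 U_cP(S)U_c^{-1}=P(cS).
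\end{equation}

Let $d\in B_N$ and $\kappa>\sup_S\|d(\cdot)\|$. The function $\varphi=1-\kappa/\max(\kappa,\|d(\cdot)\|)$ lies in $C_c(T)$ and vanishes on $S$, and $\|d-\varphi d\|\leq\kappa$. Since $P(S)\rho(\varphi)=0$, we have
\[
 \|P(S)\pi(d)\|=\|P(S)\pi(d-\varphi d)\|\leq\kappa.
\]
Together with \eqref{eq:disjoint} and \eqref{eq:commute}, this shows that
\[
 \Bigl\|\sum_iP(S_i)\pi(d_i)\Bigr\|\leq\Bigl\|\sum_i1_{S_i}d_i\Bigr\|
\]
for finite sums with $d_i\in B_N$ and disjoint $S_i$. Passing to a common refinement, we get the same inequality for arbitrary Borel sets $S_i$. Thus $1_Sd\mapsto P(S)\pi(d)$ defines a linear contraction on $D_N$ that extends $\pi$. It is multiplicative and covariant by \eqref{eq:commute}.
\end{proof}

\section{The full norm on a corner}

For $a\in B_N\rtimes K/N$, the norms of $a$ always refer to the crossed products of $B_N$ by $K/N$, and those of $\iota(a)$ to the crossed products of $D$ by $K$.

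\begin{prop}\label{prop:full}
For every $a\in B_N\rtimes K/N$ we have $\|\iota(a)\|_{\full}=\|a\|_{\full}$.
\end{prop}

\begin{proof}
\emph{The inequality $\leq$.} Let $(\pi,V)$ be a covariant representation of $(D,K)$ on $F$. Covariance passes to multipliers, so $V_k\pi(1_S)=\pi(1_{kS})V_k$. Put $\Phi=(\pi\rtimes V)\circ\iota$. Then $\Phi(a)=\pi(e)\Phi(a)\pi(e)$, so we may restrict $\Phi$ to the $L^p$-space $\pi(e)F$ without changing norms. On that space $\Phi|_{B_N}$ is nondegenerate, since $\Phi(u_\lambda)=\pi(eu_\lambda)\to\pi(e)$ strongly by \eqref{eq:ai}. Moreover,
\[
 \Phi(d\delta_c)=\sum_{k\in c}\pi(1_{k\Omega})\,\bigl[\pi(e\,d\;\tr ke)V_k\bigr]\,\pi(1_{k^{-1}\Omega}).
\]
As $k$ runs through $c$, the sets $k\Omega$ are disjoint, and so are the sets $k^{-1}\Omega$. Hence $\|\Phi(d\delta_c)\|\leq\|d\|$ by \eqref{eq:disjoint}, and Lemma~\ref{lem:disintegration} gives $\|\Phi(a)\|\leq\|a\|_{\full}$.

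\emph{The inequality $\geq$.} Let $(\pi,U)$ be a covariant representation of $(B_N,K/N)$ on $E$, extended to $D_N$ by Lemma~\ref{lem:extension}. By Lemma~\ref{lem:corner}, $\Psi=(\pi\rtimes U)\circ\epsilon$ is a homomorphism on $eRe$. For $r\in R$, let $\Phi(r)$ be the operator on $\ell^p(N,E)$ with the finitely supported matrix
\[
 \Phi(r)_{s,t}=\Psi(e\,s^{-1}r\,t\,e)\qquad(s,t\in N).
\]
The identity $\sum_{t\in N}t\,e\,t^{-1}=1$ shows that $\Phi$ is a homomorphism. By \eqref{eq:partition},
\begin{equation}\label{eq:recovery}
 \Phi(\iota(a))=(\pi\rtimes U)(a)\oplus0.
\end{equation}
For $f\in D$ and $k\in K$, the definition of $\epsilon$ gives
\[
 \Phi(fk)_{s,t}=\pi(d_{s,t})\,U_{kN},
 \qquad\text{where}\quad
 d_{s,t}=\Sigma\bigl(1_{s\Omega\cap kt\Omega}\,f\bigr).
\]
In particular, for $d\in B_N$ the matrix $\Phi(1_{s\Omega}d)$ has $\pi(d)$ in position $(s,s)$ and zeros elsewhere. So $\Phi|_D$ is nondegenerate.

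The function $d_{s,t}$ has norm at most $\|f\|$, and $\pi(d_{s,t})=P(S_{s,t})\pi(d_{s,t})P(S_{s,t})$ for $S_{s,t}=q(s\Omega\cap kt\Omega)$. These sets are Borel, since countably many slices cover $Z$. For fixed $s$ they are disjoint, because $q$ is injective on $s\Omega$. For fixed $t$ they are disjoint, because $q$ is injective on $kt\Omega$. We therefore obtain two disjoint families on $\ell^p(N,E)$, indexed by the pairs $(s,t)$, by letting $P(S_{s,t})$ act in coordinate $s$ or in coordinate $t$. By \eqref{eq:disjoint}, the matrix $(\pi(d_{s,t}))_{s,t}$ has norm at most $\|f\|$, and hence so does $\Phi(fk)$. Now Lemma~\ref{lem:disintegration} and \eqref{eq:recovery} give $\|(\pi\rtimes U)(a)\|\leq\|\iota(a)\|_{\full}$.
\end{proof}

\section{Fullness and symmetric imprimitivity}

We now use both subgroups $N_1=H$ and $N_2=G$, and write $e_i$ and $\iota_i$ for the objects attached to $N_i$. Let $R_0=C_c(Z,A)\rtimes K\subseteq R$. For $i,j\in\{1,2\}$ put
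\[
 [r]_{ij}=\sum_{s\in N_i,\ t\in N_j}e_i\,s\,r\,t\,e_j,
 \qquad
 L_{ij}=\{[r]_{ij}:r\in R_0\}\subseteq R.
\]
By \eqref{eq:average} and the first assertion of Lemma~\ref{lem:induced},
\begin{equation}\label{eq:diagonal}
 L_{11}=\iota_1(B_H\rtimes G),\qquad L_{22}=\iota_2(B_G\rtimes H).
\end{equation}

\begin{lem}\label{lem:products}
For all $i,j,l\in\{1,2\}$ we have $L_{ij}L_{jl}=L_{il}$.
\end{lem}

\begin{proof}
For $r,r'\in R_0$ we have $[r]_{ij}[r']_{jl}=[r'']_{il}$, where
\[
 r''=\sum_{t,s\in N_j}r\,t\,e_j\,s\,r'
 =\sum_{n\in N_j}\sum_{t\in N_j}r\;\tr t{e_j}\;n\,r'
 =\sum_{n\in N_j}r\,n\,r'.
\]
The last sum is finite and no longer involves $e_j$, so $r''\in R_0$. Thus $L_{ij}L_{jl}\subseteq L_{il}$.

Conversely, $R_0$ is spanned by elements $fk$ with $f$ supported in a slice $O$ for $N_j$. The Banach algebra $C_0(Z,A)$ has an approximate identity, so each of its elements is a product of two others by Cohen's theorem \cite{Cohen}. Write $f=f_1f_2$. After multiplying both factors by a function in $C_c(O)$ that equals $1$ on $\supp f$, we may assume that $f_1,f_2\in C_c(O,A)$. Then $f_1\,n\,f_2=0$ for $n\in N_j\setminus\{1\}$, so the choice $r=f_1$, $r'=f_2k$ gives $r''=fk$.
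\end{proof}

\begin{proof}[Proof of Theorem A for full crossed products]
Let $\cC_{ij}$ be the closure of the image of $L_{ij}$ in the Banach algebra $F^p(K,D)$. Multiplication in this algebra is associative and contractive, and Lemma~\ref{lem:products} gives \eqref{eq:morita}. So $\cC_{11}$ and $\cC_{22}$ are Morita equivalent. By \eqref{eq:diagonal} and Proposition~\ref{prop:full}, the maps $\iota_1$ and $\iota_2$ extend to isometric isomorphisms $F^p(G,B_H)\cong\cC_{11}$ and $F^p(H,B_G)\cong\cC_{22}$.
\end{proof}

\section{Reduced symmetric imprimitivity}

Only Proposition~\ref{prop:full} needs a reduced counterpart, so we return to a single subgroup $N$.

\begin{prop}\label{prop:reduced}
For every $a\in B_N\rtimes K/N$ we have $\|\iota(a)\|_{\red}=\|a\|_{\red}$.
\end{prop}

\begin{proof}
Let $\pi_0$ be a representation of $D$ on $E$. Its extension to multipliers restricts to a representation $\pi$ of $B_N$, which is nondegenerate by \eqref{eq:ai}.

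Every representation $\pi$ of $B_N$ arises in this way. Indeed, $\theta(f)=\Sigma(ef)$ is the unique $N$-invariant function that agrees with $f$ on $\Omega$. Hence $\theta:D\to D_N$ is a contractive homomorphism, with $\theta(ed)=d$ and $\theta(df)=d\,\theta(f)$ for $d\in B_N$. If we extend $\pi$ by Lemma~\ref{lem:extension}, then $\pi_0=\pi\circ\theta$ is a representation of $D$ with $\pi_0(df)=\pi(d)\pi_0(f)$, as required.

It therefore suffices to show that $\|\Reg_{\pi_0}(\iota(a))\|=\|\Reg_\pi(a)\|$ for each such pair. Put $P_l=\pi_0(\tr{l^{-1}}e)$ for $l\in K$. As $l$ runs through a coset of $N$, these idempotents are disjoint. Their sum converges strongly to $1$, as one sees on vectors $\pi_0(f)\xi$ from \eqref{eq:partition}. Consequently
\[
 (I\eta)(l)=P_l\,\eta(lN),
 \qquad
 (J\xi)(c)=\sum_{l\in c}P_l\,\xi(l)
\]
define contractions $I:\ell^p(K/N,E)\to\ell^p(K,E)$ and $J:\ell^p(K,E)\to\ell^p(K/N,E)$ with $JI=1$. Since $\iota(d\delta_c)=\sum_{k\in c}(e\,d\;\tr ke)\,k$, we have
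\begin{align*}
 \bigl(\Reg_{\pi_0}(\iota(d\delta_c))\xi\bigr)(l)
 &=\sum_{k\in c}P_l\,\pi(\tr{l^{-1}}d)\,P_{k^{-1}l}\,\xi(k^{-1}l)\\
 &=P_l\,\pi(\tr{l^{-1}}d)\,(J\xi)(c^{-1}lN).
\end{align*}
In other words, $\Reg_{\pi_0}(\iota(a))=I\Reg_\pi(a)J$. It follows that $\Reg_\pi(a)=J\Reg_{\pi_0}(\iota(a))I$, so the two norms agree.
\end{proof}

\begin{proof}[Proof of Theorem A for reduced crossed products]
Let $\cC_{ij}$ now be the closure of the image of $L_{ij}$ in $F^p_{\red}(K,D)$. Lemma~\ref{lem:products} again gives \eqref{eq:morita}. By \eqref{eq:diagonal} and Proposition~\ref{prop:reduced}, $\cC_{11}$ and $\cC_{22}$ are isometrically isomorphic to $F^p_{\red}(G,B_H)$ and $F^p_{\red}(H,B_G)$.
\end{proof}

\begin{rem}
The proof never uses that $K$ is a direct product. Let any countable group $K$ act on $Z$ by homeomorphisms and on $A$ by isometric automorphisms, and let $N_1$ and $N_2$ be normal subgroups that act freely and properly on $Z$. The same argument gives
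\[
 F^p\bigl(K/N_1,\Ind_{N_1}^ZA\bigr)\sim_M F^p\bigl(K/N_2,\Ind_{N_2}^ZA\bigr),
\]
together with its reduced version. Taking $N_2$ trivial shows that the algebras in Theorem~A are also Morita equivalent to the full, respectively reduced, crossed product of $C_0(Z,A)$ by $G\times H$.
\end{rem}

\end{document}
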